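\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Low regularity solutions: a short proof]{A short proof of the
existence and singularity structure of low regularity solutions of
higher-order degenerate hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
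Ruan, Witt, and Yin studied the equations
$\p_t(\p_t^2-t^m\Delta)u=f(t,x,u)$ and
$(\p_t^2-t^{m_1}\Delta)(\p_t^2-t^{m_2}\Delta)u=f(t,x,u)$ with initial
data that are discontinuous across a hyperplane or at a point. Their
theorems state that a unique local solution exists and is smooth off the
characteristic surfaces issuing from the discontinuity. We give one short
proof for both equations and both types of data. Boundedness follows from
a comparison with the heat semigroup. Smoothness follows from an induction
carried out in $t>0$, where the equations are strictly hyperbolic, so no
analysis at the cusp is needed. The proof also shows that the solution is
bounded in the case of a point singularity, without any growth condition
on $f$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We consider the Cauchy problems
\begin{equation}\label{1-1}
\left\{\enspace
\begin{aligned}
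&\p_t(\p_t^2-t^m\Delta)u=f(t,x,u),\quad t>0,\ x\in\R^n,\\
&\p_t^ju(0,x)=\vp_j(x),\quad 0\le j\le2,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{1-2}
\left\{\enspace
\begin{aligned}
&(\p_t^2-t^{m_1}\Delta)(\p_t^2-t^{m_2}\Delta)u=f(t,x,u),
\quad t>0,\ x\in\R^n,\\
&\p_t^ju(0,x)=\vp_j(x),\quad 0\le j\le3.
\end{aligned}\right.
\end{equation}
Here $n\ge2$, and $m,m_1,m_2$ are positive integers with $m_1\ne m_2$.
The function $f$ is $C^\infty$ and vanishes for $x$ outside a compact
set. The data, the solution, and $f$ are real-valued. Two types of data
are considered:
\begin{itemize}
\item[(A$_1$)] on either side of $\{x_1=0\}$, each $\vp_j$ agrees with a
function in $C_0^\infty(\R^n)$;
\item[(A$_2$)] $\vp_j(x)=g_j(x,x/|x|)$ with
$g_j\in C_0^\infty(\R^n\times\R^n)$.
\end{itemize}
For $j\ge1$ put $c_j(t)=\frac2{j+2}t^{(j+2)/2}$. In the half-space
$t\ge0$ define
\[
\G_j^\pm=\{x_1=\pm c_j(t)\},\quad \G_0=\{x_1=0\},\quad
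\G_j=\{|x|=c_j(t)\},\quad l_0=\{x=0\}.
\]
With $H^\sigma=H^\sigma(\R^n)$, let
\[
Y_j^\sigma=C([0,T],H^\sigma)\cap
C\bigl((0,T],H^{\sigma+\frac j{2(j+2)}}\bigr)\cap
C^1\bigl([0,T],H^{\sigma-\frac{j+4}{2(j+2)}}\bigr).
\]
An exponent $\sigma-$ indicates the intersection over all exponents less
than $\sigma$. Write $L^\infty_T=L^\infty((0,T)\times\R^n)$. We prove the
following two theorems.

\begin{theorem}\label{thm1-1}
Assume \textup{(A$_1$)}. For some $T>0$\textup{:}

\textup{(i)} Problem \eqref{1-1} has exactly one solution in
$L^\infty_T\cap Y_m^{1/2-}$. It is $C^\infty$ on
$([0,T]\times\R^n)\setminus(\G_m^\pm\cup\G_0)$.

\textup{(ii)} Problem \eqref{1-2} has exactly one solution in
$L^\infty_T\cap Y_{m_2}^{1/2-}$. It is $C^\infty$ on
$([0,T]\times\R^n)\setminus(\G_{m_1}^\pm\cup\G_{m_2}^\pm)$.
\end{theorem}

\begin{theorem}\label{thm1-2}
Assume \textup{(A$_2$)}. For some $T>0$\textup{:}

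\textup{(i)} Problem \eqref{1-1} has exactly one solution in
$L^\infty_T\cap Y_m^{n/2-}$. It is $C^\infty$ on
$([0,T]\times\R^n)\setminus(\G_m\cup l_0)$.

\textup{(ii)} Problem \eqref{1-2} has exactly one solution in
$L^\infty_T\cap Y_{m_2}^{n/2-}$. It is $C^\infty$ on
$([0,T]\times\R^n)\setminus(\G_{m_1}\cup\G_{m_2})$.

If $|\p_uf|\le C(1+|u|)^K$ for $0\le t\le T_0$, and $T\le T_0$, then in
both cases the solution is unique in the larger class
$C([0,T],H^{n/2-})$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of Ruan, Witt, and Yin
\cite{rwy14}; our references are to the arXiv version. Under (A$_2$),
that paper assumes polynomial bounds on $f$ and its derivatives and
obtains $u\in L^\infty_\loc((0,T]\times\R^n)$. Boundedness up to $t=0$ is
left open in \cite[Remark~1.8]{rwy14}, and Theorem~\ref{thm1-2} provides
it. We neither use nor reprove the conormal estimates at the cusp that
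serve as intermediate results in \cite{rwy14}.
\end{remark}

\begin{remark}\label{rem1-4}
If $m_2=1$, the function $v=(\p_t^2-t^{m_2}\Delta)u$ has
$\p_tv(0)=\vp_3-\Delta\vp_0$. The rough term $\Delta\vp_0$ is missing
from the reduction of \eqref{1-2} to second-order equations in
\cite[Section~4]{rwy14}. It is handled in Case~2 of Lemma~\ref{lem2-4}.
We do not assume any order between $m_1$ and $m_2$.
\end{remark}

For semilinear strictly hyperbolic systems in one space dimension, Rauch
and Reed \cite{rr80,rr81} showed that new singularities arise only where
characteristics carrying singularities cross. In higher dimensions,
singularities can be confined by imposing regularity under a family of
vector fields. This is the role of conormal regularity in the work of
Bony \cite{bon82} and Melrose and Ritter \cite{mr85}, of striated
regularity in \cite{rr85}, and of angular regularity in the work of Beals
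\cite{bea84,bea88}. Discontinuous data were treated by M\'etivier
\cite{met86}, and point singularities for quasilinear equations by Chemin
\cite{che90}. For degenerate equations, Beals \cite{bea92} studied the
cusp of the semilinear Tricomi equation, and Ruan, Witt, and Yin
\cite{rwy12} studied $\p_t^2-t^m\Delta$ with discontinuous initial
velocity. Their later paper \cite{rwy16} concerns minimal Sobolev
regularity for that operator. The only earlier treatment of \eqref{1-1}
and \eqref{1-2} with the present data that we know is \cite{rwy14}. It
divides a neighborhood of the cusp into four or five regions, each with
its own algebra of nonsmooth vector fields.

Our proof has two parts. First, the Fourier transform of each datum has
uniformly bounded integrals over dyadic shells. As a result, the solution
of the linear problem differs from a heat extension of $\vp_0$ by a
bounded function. Picard iteration then yields a bounded solution,
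together with bounds for its derivatives along the translations or
rotations that preserve the initial singular set. Second, we work in
$t>0$, where the singular surfaces are smooth and disjoint. Every
bicharacteristic that is not conormal to them is either controlled by the
translations or comes from a point of $\{t=0\}$ near which $u$ is smooth.
At conormal directions, the equation itself gives one more derivative
along the characteristic vector field. These two facts close an induction
on the order of regularity, and no estimate has to be uniform as $t\to0$.

The mechanism of the second part is that of Rauch and Reed, and the use
of rotations to make the problem essentially one-dimensional goes back to
Beals. Algebras of bounded functions with iterated $L^2$ regularity are
used in \cite{mr85,rr85}. The reduction to second-order equations and the
Fourier representation of their solutions are as in \cite{rwy12,rwy14}.
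What we add is the uniform $L^\infty$ bound, the case $m_2=1$, and the
observation that the strictly hyperbolic mechanism suffices. Apart from
basic facts on wave equations and pseudodifferential operators, we quote
only Moser's inequality and H\"ormander's propagation theorem.

Section~\ref{sec2} contains the linear estimates. Section~\ref{sec3}
introduces the vector fields and relates them to the operator. The
solution is constructed in Section~\ref{sec4}, and its singularities are
located in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

We treat all cases together. Fix $1\le d\le n$ and write
$x=(y,z)\in\R^d\times\R^{n-d}$, with dual variable $\xi=(\eta,\zeta)$.
Let $\J$ be the space of compactly supported real functions that are
smooth for $y\ne0$ and satisfy
\[
|\p_y^\alpha\p_z^\beta\vp|\le C_{\alpha\beta}|y|^{-|\alpha|}
\quad\text{for all }\alpha,\beta.
\]
From now on we assume only that $\vp_j\in\J$. This covers (A$_1$) with
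$d=1$ and (A$_2$) with $d=n$.

Put $Q_j=\p_t^2-t^j\Delta$. Let $P$ be $\p_tQ_m$ or $Q_kQ_m$, where in
the second case $(k,m)=(m_1,m_2)$, and let $\ell\in\{3,4\}$ be the order
of $P$. Set
\[
\nu_j=\frac2{j+2},\qquad \gamma_j=\frac{j\nu_j}4=\frac j{2(j+2)},\qquad
\nu=\nu_m,\qquad Y^\sigma=Y_m^\sigma .
\]
The shifts of the exponent in $Y^\sigma$ are then $\gamma_m$ and
$-\gamma_m-\nu$. Throughout, $T\le1/2$ and
$\jb\xi=(1+|\xi|^2)^{1/2}$.

\begin{lemma}\label{lem2-1}
If $\vp\in\J$, then $|\hat\vp(\xi)|\le C_M\jb\xi^{-d}\jb\zeta^{-M}$ for
every $M$. In particular, $\vp\in H^{d/2-}$ and
\begin{equation}\label{2-1}
\sup_{R>0}\int_{R\le|\xi|\le2R}|\hat\vp(\xi)|\,d\xi<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\p_z$ preserves $\J$ and $\jb\xi\le\jb\eta\jb\zeta$, it suffices
to show that $|\hat\vp|\le C|\eta|^{-d}$ for $|\eta|\ge1$. Take
$\chi\in C_0^\infty(\R^d)$ equal to $1$ near $0$, and split
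$\vp=\vp'+\vp''$ with $\vp'=\chi(|\eta|y)\vp$. Then
$\|\vp'\|_{L^1}\le C|\eta|^{-d}$ and
\[
|\eta|^{2d}|\widehat{\vp''}(\xi)|\le\|\Delta_y^d\vp''\|_{L^1}
\le C\int_{|y|\ge c/|\eta|}|y|^{-2d}\,dy\le C|\eta|^d.\qedhere
\]
\end{proof}

Let $a_j(\lambda)$ and $b_j(\lambda)$ solve $w''+\lambda^jw=0$ with
$(w,w')(0)=(1,0)$ and $(0,1)$, respectively. With $\mu=|\xi|^{\nu_j}$,
put
\[
A_j(t,\xi)=a_j(\mu t),\qquad
K_j(t,t',\xi)=\mu^{-1}\bigl(b_j(\mu t)a_j(\mu t')
-a_j(\mu t)b_j(\mu t')\bigr).
\]
These are the solutions of $(\p_t^2+t^j|\xi|^2)w=0$ with data $(1,0)$ at
time $0$ and $(0,1)$ at time $t'$. In particular, they are smooth in all
variables. The solution of $Q_jw=F$ with data $(w_0,w_1)$ is
\[
w=A_j(t,D)w_0+K_j(t,0,D)w_1+G_jF,\qquad
G_jF(t)=\int_0^tK_j(t,t',D)F(t')\,dt'.
\]

\begin{lemma}\label{lem2-2}
For $\lambda\ge0$ and $w\in\{a_j,b_j\}$,
\begin{equation}\label{2-2}
|w(\lambda)|\le C\jb\lambda^{-j/4},\qquad
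|w'(\lambda)|\le C\jb\lambda^{j/4}.
\end{equation}
For $0\le t'\le t\le1$,
\begin{equation}\label{2-3}
|A_j|+\jb\xi^{\nu_j}|K_j|\le C\jb{t|\xi|^{\nu_j}}^{-j/4},\qquad
\jb\xi^{-\nu_j}|\p_tA_j|+|\p_tK_j|\le C\jb\xi^{\gamma_j}.
\end{equation}
The convolution kernels of $A_j(t,D)$ and $K_j(t,t',D)$ are supported in
$|x|\le t$ and $|x|\le t-t'$, respectively.
\end{lemma}

\begin{proof}
As a function of $r=c_j(\lambda)$, $W=\lambda^{j/4}w$ satisfies
$W_{rr}+(1+\gamma_j(1-\gamma_j)r^{-2})W=0$. Hence
$(W^2+W_r^2)_r\le r^{-2}(W^2+W_r^2)$, so $W$ and $W_r$ are bounded for
$r\ge1$. This gives \eqref{2-2}, which implies \eqref{2-3} for
$|\xi|\ge1$. For $|\xi|\le1$, \eqref{2-3} holds by continuity.

On $[t',1]$ with $t'>0$, $Q_j$ is a nondegenerate wave operator with
speed at most $1$. This gives the support of the kernel of $K_j$ for
$t'>0$. Now let $t'\to0$ and use $A_j=-\p_{t'}K_j|_{t'=0}$.
\end{proof}

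By \eqref{2-3} and dominated convergence, we have for every $\sigma$
\begin{equation}\label{2-4}
\begin{gathered}
A_m(t,D)\colon H^\sigma\to Y^\sigma,\qquad
K_m(t,0,D)\colon H^\sigma\to Y^{\sigma+\nu},\\
G_m\colon L^1((0,T),H^\sigma)\to Y^{\sigma+\nu}.
\end{gathered}
\end{equation}

Consider $Pu=F$ with $u\in C([0,T],L^2)$ and $F\in L^1((0,T),L^2)$. After
Fourier transformation in $x$, this is a regular linear ordinary
differential equation in $t$. Thus the traces $\p_t^ju(0)$, $j<\ell$, are
defined and determine $u$. Solving first for $Q_mu$, we find
\begin{equation}\label{2-5}
u=u^0+EF,\qquad u^0=A_m(t,D)\vp_0+K_m(t,0,D)\vp_1+G_mv^0 .
\end{equation}
For $P=\p_tQ_m$, we have $v^0=\vp_2$ and $EF=G_m\bigl(\int_0^tF\bigr)$.
For $P=Q_kQ_m$,
\[
v^0=A_k(t,D)\vp_2+K_k(t,0,D)(\vp_3-\delta_{m1}\Delta\vp_0),\qquad
EF=G_mG_kF,
\]
where $\delta_{m1}$ is the Kronecker symbol. In both cases $E$ maps
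$L^1((0,T),H^\sigma)$ into $Y^{\sigma+\nu}$, and
\begin{equation}\label{2-6}
\jb\xi^\nu|\widehat{EF}(t,\xi)|\le C\int_0^t|\hat F(t',\xi)|\,dt'.
\end{equation}

We next choose the space for the iteration. Fix $s\in(0,d/2)$ and
$\theta\in(0,1)$ with $(1-\theta)s+\nu>d/2$, and then an integer $N$ with
$\theta N>n/2$. Let $B\subset H^s$ be the space of real functions with
finite norm
\[
\|w\|_B=\|w\|_{L^\infty}+\|w\|_*,\qquad
\|w\|_*^2=\int\bigl(\jb\eta^{2s}+\jb\zeta^{2N}\bigr)|\hat w|^2\,d\xi .
\]
We use Moser's inequality in the following form \cite[\S3.1]{tay91}. If
$\sigma\ge0$, $\Phi\in C^\infty(\R^p)$, and $\Phi(0)=0$, then
\begin{equation}\label{2-7}
\|\Phi(w)\|_{H^\sigma}\le C(\|w\|_{L^\infty})\|w\|_{H^\sigma},
\qquad w\in(L^\infty\cap H^\sigma)(\R^j,\R^p).
\end{equation}
Here and below, $C(\cdot)$ denotes a nondecreasing function.

\begin{lemma}\label{lem2-3}
\textup{(i)} $\|w_1w_2\|_B\le C\|w_1\|_B\|w_2\|_B$. If $F(t,x,w)$ is
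smooth and vanishes for $x$ outside a compact set, then
$\|F(t,\cdot,w)\|_B\le C(\|w\|_B)$ for $w\in B^p$ and $0\le t\le1/2$.

\textup{(ii)} $\|EF(t)\|_B\le C\int_0^t\|F(t')\|_B\,dt'$.
\end{lemma}

\begin{proof}
(i) Up to a constant factor, $\|w\|_*^2$ equals
$\|w\|_{L^2_zH^s_y}^2+\|w\|_{L^2_yH^N_z}^2$. Applying \eqref{2-7} in $y$
for fixed $z$, and in $z$ for fixed $y$, we see that \eqref{2-7} holds
for $\|\cdot\|_*$. The product estimate follows from
$\Phi(w_1,w_2)=w_1w_2$ and homogeneity. For the second estimate, write
$F(t,x,w)=\chi_1F(t\chi_2,x\chi_2,w)$ with suitable cutoffs
$\chi_1(x),\chi_2(x)$. The right side is a smooth function of
$(\chi_1,t\chi_2,x\chi_2,w)$ that vanishes at the origin.

(ii) We have
\[
\jb\xi^{2\nu}\bigl(\jb\eta^{2s}+\jb\zeta^{2N}\bigr)\ge
\jb\eta^{2\nu+2(1-\theta)s}\jb\zeta^{2\theta N},
\]
and the reciprocal of the right side is integrable. By the
Cauchy--Schwarz inequality, $\|w\|_B\le C\|\jb D^\nu w\|_*$. Now use
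\eqref{2-6}.
\end{proof}

\begin{lemma}\label{lem2-4}
For data in $\J$, the function $u^0$ belongs to $Y^{d/2-}$, and
$\|u^0(t)\|_B$ is bounded for $0\le t\le1/2$.
\end{lemma}

\begin{proof}
We first show that $u^0\in Y^{d/2-}$ and that, for some $j$ and some
$\varepsilon>0$,
\begin{equation}\label{2-8}
\hat u^0=q(t)\,w(t|\xi|^{\nu_j})\,\hat\vp_0+\hat r,\qquad
|\hat r(t,\xi)|\le C\jb\xi^{-\varepsilon}\sum_i|\hat\vp_i(\xi)| .
\end{equation}
Here $q$ is smooth on $[0,1/2]$, and $w$ is smooth with $w(0)=1$ and
$|w(\lambda)|\le C\jb\lambda^{-1/4}$.

\emph{Case 1: the term $\Delta\vp_0$ does not occur in $v^0$.} The claim
follows from \eqref{2-3}--\eqref{2-5}, with $q=1$, $j=m$, $w=a_m$, and
$\varepsilon=\nu$.

\emph{Case 2: $P=Q_kQ_1$, so that $k\ge2$.} By Case~1 and linearity, we
may assume that $\vp_1=\vp_2=\vp_3=0$. Put
\[
w(\lambda)=b_k(\lambda)/\lambda,\qquad h(t,\xi)=w(t|\xi|^{\nu_k}),\qquad
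q(t)=(1-t^{k-1})^{-1}.
\]
Then $K_k(t,0,\xi)=th$. Hence $\hat u^0=M\hat\vp_0$, where
$(\p_t^2+t|\xi|^2)M=t|\xi|^2h$ and $M$ has data $(1,0)$. The equation for
$K_k$ reads $h_{tt}+2h_t/t+t^k|\xi|^2h=0$, and $q\cdot(t-t^k)=t$.
Therefore
\[
(\p_t^2+t|\xi|^2)(qh)=t|\xi|^2h+e,\qquad e=2(q'-q/t)h_t+q''h .
\]
Since $qh$ has data $(1,q'(0))$, it follows that
\begin{equation}\label{2-9}
M=qh-q'(0)K_1(t,0,\xi)-\int_0^tK_1(t,t',\xi)\,e(t',\xi)\,dt'.
\end{equation}
We have $w'(\lambda)=O(\lambda^{k+1})$ as $\lambda\to0$. By \eqref{2-2},
$w=O(\lambda^{-1-k/4})$ and $w'=O(\lambda^{k/4-1})$ as
$\lambda\to\infty$. In particular, $|w'(\lambda)|\le C\lambda^{(k-1)/4}$
for all $\lambda>0$. Since $(1+k/4)\nu_k\ge1/2$ and
$(k+3)\nu_k/4\le5/8$, we obtain
\[
|h|\le C\min\bigl(1,t^{-1-k/4}\jb\xi^{-1/2}\bigr),\qquad
|h_t|\le Ct^{1/4}\jb\xi^{5/8},\qquad |e|\le Ct^{-3/4}\jb\xi^{5/8}.
\]
As $\gamma_1=1/6<1/2$ and $\gamma_1+\nu_1=5/6>5/8$, the multiplier $qh$
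maps $H^\sigma$ into $Y^\sigma$. The bound for $e$ is integrable in $t$,
and $K_1$ gains $\nu_1=2/3>5/8$ derivatives. By \eqref{2-3} and
\eqref{2-4}, the other terms of \eqref{2-9} therefore map $H^\sigma$ into
$Y^\sigma$ and are $O(\jb\xi^{-1/24})$. This proves the claim.

It remains to bound $\|u^0(t)\|_B$. The norm $\|u^0(t)\|_*$ is bounded by
\eqref{2-8} and Lemma~\ref{lem2-1}. By \eqref{2-1}, $\|\hat r(t)\|_{L^1}$
is bounded, and hence so is $r$. For the main term, put
$\lambda=t|\xi|^{\nu_j}$. Then $e^{-\lambda^{j+2}}$ is the symbol of the
heat operator $e^{t^{j+2}\Delta}$, which is a contraction on $L^\infty$.
Moreover,
$|w(\lambda)-e^{-\lambda^{j+2}}|\le C\min(\lambda,\lambda^{-1/4})$.
Applying \eqref{2-1} to the shells $2^i\le t^{1/\nu_j}|\xi|\le2^{i+1}$
gives
\[
\bigl\|w(t|D|^{\nu_j})\vp_0\bigr\|_{L^\infty}\le\|\vp_0\|_{L^\infty}
+C\sum_{i\in\mathbb Z}\min\bigl(2^{i\nu_j},2^{-i\nu_j/4}\bigr).
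\]
The right side is finite and independent of $t$.
\end{proof}

\section{Tangent vector fields and symbol relations}\label{sec3}

In this section we work in the open set $\Omega=(0,T)\times\R^n$. Let
$\C=\{0,\pm c_m\}$ if $P=\p_tQ_m$, and $\C=\{\pm c_k,\pm c_m\}$ if
$P=Q_kQ_m$. Up to a constant factor, the principal symbol of $P$ is
\[
p=\prod_{c\in\C}\bigl(\tau+c'(t)|\xi|\bigr).
\]
The numbers $c'(t)$, $c\in\C$, are distinct for $0<t<1$, so $P$ is
strictly hyperbolic in $\Omega$. The sets $\{|y|=c(t)\}$, with $c\in\C$
and $c\ge0$, are disjoint closed submanifolds of $\Omega$. Let $\G$ be
their union, and let $\Lambda\subset T^*\Omega\setminus0$ be the conormal
bundle of $\G$ without its zero section.

Let $\Z$ consist of the vector fields $\p_{z_i}$ and
$y_i\p_{y_j}-y_j\p_{y_i}$, $i<j$. They commute with $P$, and they
preserve $\J$ because their flows preserve $|y|$. We write $Z^I$ for a
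product of $|I|$ of them. With $\p_r=|y|^{-1}y\cdot\p_y$, choose a smooth
vector field $X=\p_t+\beta(t,x)\p_r$ on $\Omega$ such that $\beta=0$ near
$\{y=0\}$ and $\beta=c'(t)$ near $\{|y|=c(t)\}$ for each positive
$c\in\C$. Then $X$ and $\Z$ span the tangent spaces of $\G$. Denote by
$h_V$ the linear function on $T^*\Omega$ defined by a vector field $V$.
We have
\begin{equation}\label{3-1}
\Lambda=\{\text{nonzero covectors over $\G$ at which $h_X=0$ and $h_Z=0$
for all $Z\in\Z$}\}.
\end{equation}

\begin{lemma}\label{lem3-1}
The null bicharacteristics of $P$ in $\Omega$ are the curves
\[
t\mapsto\bigl(t,\ x_*+c(t)\xi/|\xi|;\ -c'(t)|\xi|,\ \xi\bigr),\qquad
c\in\C,\quad x_*=(y_*,z_*)\in\R^n,\quad \xi\ne0 .
\]
The set $\Lambda$ is the union of those with $y_*=0$ and $\zeta=0$.
\end{lemma}

\begin{proof}
The curves are the integral curves of the Hamilton fields of the factors
of $p$. For $c>0$, the conormals of $\{|y|=c(t)\}$ are given by
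$\zeta=0$, $\eta=\rho y/|y|$, $\tau=-c'\rho$. For $\rho>0$ these points
form the stated curves for $c$, and for $\rho<0$ those for $-c$. For
$c=0$, both sets equal $\{y=0,\ \tau=0,\ \zeta=0\}$.
\end{proof}

Let $\Psi^j$ denote the properly supported classical pseudodifferential
operators of order $j$ on $\Omega$. The next lemma says that, near
$\Lambda$, the equation controls the derivative along $X$.

\begin{lemma}\label{lem3-2}
There are $M_P,M_Z,R\in\Psi^0$, and $S\in\Psi^1$ with essential support
disjoint from $\Lambda$, such that
\begin{equation}\label{3-2}
X=M_PP+\sum_{Z\in\Z}M_ZZ+R+S .
\end{equation}
\end{lemma}

\begin{proof}
We claim that, in a conic neighborhood of $\Lambda$,
\begin{equation}\label{3-3}
p=e\,h_X+\sum_{Z\in\Z}e_Zh_Z,
\end{equation}
where $e$ and the $e_Z$ are smooth and homogeneous of degree $\ell-1$,
and $e\ne0$. If $0\in\C$, then near $\{y=0\}$ we have $h_X=\tau$ and
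$p=(\tau^2-t^m|\xi|^2)\tau$, and the claim is clear there. Near
$\{|y|=c(t)\}$ with $c>0$, put $\rho=\eta\cdot y/|y|$, so that
$h_X=\tau+c'\rho$. Lagrange's identity gives
\[
\tau^2-(c')^2|\xi|^2=(\tau-c'\rho)\,h_X-(c')^2\Bigl(|\zeta|^2+|y|^{-2}
\sum_{i<j}(y_i\eta_j-y_j\eta_i)^2\Bigr).
\]
On this part of $\Lambda$ we have $\tau-c'\rho=-2c'\rho\ne0$, and the
remaining factor of $p$ is nonzero by strict hyperbolicity. This proves
\eqref{3-3}.

Take $\psi$ homogeneous of degree $0$, equal to $1$ near $\Lambda$, and
supported where \eqref{3-3} holds with $e\ne0$. Then
\[
h_X=\psi e^{-1}p-\sum_{Z\in\Z}\psi e^{-1}e_Zh_Z+(1-\psi)h_X .
\]
Quantizing this identity gives \eqref{3-2}, with
$M_P\in\Psi^{1-\ell}\subset\Psi^0$ and a remainder $R$ of order $0$.
\end{proof}

\begin{definition}
For an integer $j\ge0$, let $\A^j$ be the space of real
$w\in L^\infty_\loc(\Omega)$ such that
$w\in H^j_\loc(\Omega\setminus\G)$ and $X^iw\in L^2_\loc(\Omega)$ for all
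$i\le j$.
\end{definition}

\begin{lemma}\label{lem3-4}
Let $w,w_1,\dots,w_p\in\A^j$.

\textup{(i)} If $F$ is smooth and real, then
$F(t,x,w_1,\dots,w_p)\in\A^j$.

\textup{(ii)} If $M\in\Psi^0$, then $X^jMw\in L^2_\loc(\Omega)$.
\end{lemma}

\begin{proof}
(i) The statement is local. We adjoin the coordinate functions to the
$w_i$, cut all of them off, and subtract a constant from $F$. Then
\eqref{2-7} gives the $H^j$ regularity off $\G$. Near any point of
$\Omega$ there are coordinates in which $X$ is a coordinate derivative.
Apply \eqref{2-7} on each line parallel to $X$ and integrate over the
remaining variables.

(ii) Since $[X,\Psi^0]\subset\Psi^0$, we have
$X^jM=\sum_{i\le j}M_iX^i$ with $M_i\in\Psi^0$.
\end{proof}

\section{Local existence of solutions of Eqs.~\eqref{1-1} and
\eqref{1-2}}\label{sec4}

We abbreviate $f(t,x,u)$ to $f(u)$. By \eqref{2-5}, both problems are
equivalent to $u=u^0+Ef(u)$.

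\begin{theorem}\label{thm4-1}
For data in $\J$, there are $T\in(0,1/2]$ and a solution
$u\in L^\infty_T\cap Y^{d/2-}$ with the following properties.

\textup{(i)} $Z^Iu\in L^\infty_T$ for all $I$.

\textup{(ii)} Each point $(0,y_0,z_0)$ with $y_0\ne0$ has a neighborhood
in $[0,T]\times\R^n$ on which $u$ is $C^\infty$.

\textup{(iii)} On $[0,T]$ and on every shorter interval $[0,T']$, $u$ is
the only bounded solution that is continuous with values in $L^2$. If
$d=n$ and $|\p_uf|\le C(1+|u|)^K$ on the interval, then it is also the
only solution that is continuous with values in $H^{n/2-}$.
\end{theorem}

\begin{proof}
Starting from $u^0$, define $u^{i+1}=u^0+Ef(u^i)$. By Lemma~\ref{lem2-4},
$L=1+\sup_t\|u^0(t)\|_B$ is finite. If $\sup_t\|u^i(t)\|_B\le L$, then
Lemma~\ref{lem2-3} gives $\|u^{i+1}(t)\|_B\le L-1+TC(L)$. For small $T$,
all iterates are therefore bounded by $L$ in $B$. By \eqref{2-6},
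\[
\sup_t\|(u^{i+1}-u^i)(t)\|_{L^2}\le
TC(L)\sup_t\|(u^i-u^{i-1})(t)\|_{L^2}.
\]
Hence, for small $T$, the iterates converge in $C([0,T],L^2)$ to a
solution $u$, and $\|u(t)\|_B\le L$ by lower semicontinuity. Then $f(u)$
is bounded in $H^s$, so $u-u^0\in Y^{s+\nu}\subset Y^{d/2}$. Thus
$u\in Y^{d/2-}$.

(i) We show by induction on $|I|$ that $\|Z^Iu^i(t)\|_B$ is bounded
uniformly in $i$ and $t$. The case $|I|=0$ has just been proved. The
fields in $\Z$ commute with radial Fourier multipliers, and
$Z^I\vp_j\in\J$. So Lemma~\ref{lem2-4} applies to $Z^Iu^0$. For
$|I|\ge1$, the chain rule gives, successively in $i$,
\[
Z^Iu^{i+1}=Z^Iu^0+E\Bigl(\p_uf(u^i)\,Z^Iu^i+
F_I\bigl(t,x,(Z^Ju^i)_{|J|<|I|}\bigr)\Bigr),
\]
where $F_I$ is smooth and has compact support in $x$. By
Lemma~\ref{lem2-3} and the induction hypothesis,
\[
\|Z^Iu^{i+1}(t)\|_B\le C_I+C\int_0^t\|Z^Iu^i(t')\|_B\,dt',
\]
where $C_I\ge\sup_t\|Z^Iu^0(t)\|_B$ and $C$ do not depend on $i$. Hence
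$\|Z^Iu^i(t)\|_B\le C_Ie^{Ct}$ for all $i$. The bound passes to the limit
$u$.

(ii) Let $\chi\in C_0^\infty(\{y\ne0\})$ equal $1$ on the ball of radius
$\delta$ about $x_0=(y_0,z_0)$. Let $\tilde u$ be the solution
constructed above from the smooth data $\chi\vp_j$, on some interval
$[0,\tilde T]$ with $\tilde T\le T$. By the support properties in
Lemma~\ref{lem2-2}, the two sequences of iterates agree for
$|x-x_0|<\delta-t$, $t\le\tilde T$. Hence $u=\tilde u$ there.

All derivatives of $\chi\vp_j$ belong to $\J$, so for $\tilde u$ the
proof of (i) applies with $\{\p_{x_1},\dots,\p_{x_n}\}$ in place of $\Z$.
Thus $\tilde u$ is bounded in every $H^\sigma$, and by interpolation it
is continuous with values in every $H^\sigma$. The same holds for
$\tilde v=Q_m\tilde u$, which solves $\p_t\tilde v=f(\tilde u)$ or
$Q_k\tilde v=f(\tilde u)$ with smooth data. These equations for
$(\tilde u,\tilde v)$ now give all time derivatives up to $t=0$.

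(iii) For two solutions, write $f(u_1)-f(u_2)=h\,(u_1-u_2)$ with
$h=\int_0^1\p_uf(u_2+\kappa(u_1-u_2))\,d\kappa$. The function $h$ has
compact support in $x$, and $\|h(t)\|_{L^{n/\nu}}$ is bounded. In the
first case this is clear. In the second it follows from
$H^{n/2-}\subset L^q$ for $2\le q<\infty$, which also shows that $f(u_1)$
and $f(u_2)$ are bounded in $L^2$. Since $\nu<n/2$, the H\"older and
Sobolev inequalities give
$\|hw\|_{H^{-\nu}}\le C\|h\|_{L^{n/\nu}}\|w\|_{L^2}$. By \eqref{2-6},
\[
\|(u_1-u_2)(t)\|_{L^2}\le C\int_0^t\|(u_1-u_2)(t')\|_{L^2}\,dt',
\]
and Gronwall's inequality gives $u_1=u_2$.
\end{proof}

\section{Proof of Theorems~\ref{thm1-1} and \ref{thm1-2}}\label{sec5}

We use two linear results about microlocal Sobolev regularity of a
distribution $w$ on $\Omega$.
\begin{itemize}
\item[(E)] If a differential operator $V$ of order $j$ is
noncharacteristic at $\omega\in T^*\Omega\setminus0$, and
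$Vw\in H^\sigma$ at $\omega$, then $w\in H^{\sigma+j}$ at $\omega$
\cite[Theorem~18.1.31]{hor}.
\item[(H)] Let $P$ have order $\ell$ and real principal symbol. If
$Pw\in H^\sigma$ along an arc of a null bicharacteristic, and
$w\in H^{\sigma+\ell-1}$ at one point of the arc, then
$w\in H^{\sigma+\ell-1}$ along the whole arc \cite[Theorem~26.1.4]{hor}.
\end{itemize}

\begin{theorem}\label{thm5-1}
The solution of Theorem~\textup{\ref{thm4-1}} satisfies $Z^Iu\in\A^j$ for
all $I$ and all $j\ge0$. In particular,
$u\in C^\infty(\Omega\setminus\G)$.
\end{theorem}

\begin{proof}
We use induction on $j$, for all $I$ at once. The case $j=0$ is
Theorem~\ref{thm4-1}(i). Assume the statement for $j$. Fix $I$, and put
$w=Z^Iu$ and $g=Pw=Z^I\bigl(f(u)\bigr)$. The function $g$ is a smooth
function of $t$, $x$, and finitely many $Z^Ju$. Hence $g\in\A^j$ by
Lemma~\ref{lem3-4}(i). By Theorem~\ref{thm4-1}(i), all $Z^Jg$ and $Z^Jw$
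are bounded.

\emph{Step 1: $g\in H^j$ at every $\omega\notin\Lambda$.} If the base
point of $\omega$ is not in $\G$, this is part of the definition of
$\A^j$. Otherwise, by \eqref{3-1}, some $V\in\{X\}\cup\Z$ is
noncharacteristic at $\omega$. Since $V^jg\in L^2_\loc$, (E) applies.

\emph{Step 2: $w\in H^{j+1}$ at every $\omega\notin\Lambda$.} If
$p(\omega)\ne0$, use Step~1 and (E). If some $\zeta_i\ne0$ at $\omega$,
apply (E) to $\p_{z_i}^{j+1}w\in L^2_\loc$. In the remaining case,
Lemma~\ref{lem3-1} shows that $\omega$ lies on a null bicharacteristic
that is disjoint from $\Lambda$ and has $y_*\ne0$. By Step~1, $g\in H^j$
all along this curve. Its base point tends to $(0,y_*,z_*)$ as $t\to0$.
By Theorem~\ref{thm4-1}(ii), $w$ is therefore smooth near the base point
for small $t>0$. Now (H) gives $w\in H^{j+\ell-1}\subset H^{j+1}$ at
$\omega$.

\emph{Step 3: $w\in\A^{j+1}$.} Step~2 gives
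$w\in H^{j+1}_\loc(\Omega\setminus\G)$. By \eqref{3-2},
\[
X^{j+1}w=X^j\Bigl(M_Pg+\sum_{Z\in\Z}M_ZZw+Rw\Bigr)+X^jSw .
\]
The functions $g$, $Zw$, and $w$ belong to $\A^j$, so the first term is
in $L^2_\loc$ by Lemma~\ref{lem3-4}(ii). The operator $X^jS$ has order
$j+1$, and its essential support is disjoint from $\Lambda$. So the
second term is in $L^2_\loc$ by Step~2. This completes the induction.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{thm1-1} and \ref{thm1-2}]
Take $d=1$ under (A$_1$) and $d=n$ under (A$_2$). Theorem~\ref{thm4-1}
gives existence and uniqueness in the stated classes. For $d=1$, the set
$\G$ is the part in $\Omega$ of $\G_m^\pm\cup\G_0$ or of
$\G_{m_1}^\pm\cup\G_{m_2}^\pm$. For $d=n$, it is the part in $\Omega$ of
$\G_m\cup l_0$ or of $\G_{m_1}\cup\G_{m_2}$. Each of these sets meets
$\{t=0\}$ exactly in $\{y=0\}$. Smoothness off these sets follows from
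Theorem~\ref{thm5-1} for $0<t<T$ and from Theorem~\ref{thm4-1}(ii) at
$t=0$. Decreasing $T$ slightly gives smoothness at the final time as
well.
\end{proof}

\end{document}
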